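\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}

\def\me{\medskip\noindent}
\def\bi{\bigskip\noindent}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\1{\mathbf{1}}
\def\d{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Long time approximation of Markov processes conditioned not to be killed:
a general method and a Brownian counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the particle approximation, uniformly in time, of a Markov process conditioned not to be killed. We first modify the Fleming-Viot system by sending a vanishing fraction of the rebirths to a fixed distribution. The resulting system never explodes, and it converges uniformly in time as soon as the killed semi-group has a spectral gap in a weighted supremum norm. No regularity of the state space and no bound on the killing rate are needed. For a bounded weight, and in particular for Brownian motion in any bounded domain, the speed of convergence is $N^{-1/2}$.

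We then prove that the same statement is false for the classical Fleming-Viot system, even for Brownian motion. In every dimension $d\geq2$, we build a bounded domain in which the conditioned process converges uniformly to its quasi-stationary distribution and the $N$-particle system is non-explosive and uniformly ergodic for all $N\geq3$, but the stationary empirical distributions converge to a Dirac mass on the boundary. A similar failure occurs in $\R^d$, $d\geq1$, for a smooth killing rate equivalent to $|x|^4$. The proof relies on oscillating killing rates which carry populations of different sizes in opposite directions.
\end{abstract}

\section{Introduction}

Let $\cal Z$ be a Markov process evolving in a space $F$ until a \textit{killing time} $\tau_\d$, at which it is sent to a cemetery point $\d$. The killing is called \textit{hard} when it is triggered by a boundary, and \textit{soft} when it occurs at some rate. We are interested in the conditional distribution
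$$\Phi_t(\mu)=\P_\mu({\cal Z}_t\in\cdot\mid t<\tau_\d)$$
and in its limit $\alpha$ as $t\to\infty$, which is a \textit{quasi-stationary distribution}. Since survival is a rare event, these distributions are usually simulated with the Fleming-Viot particle system of Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM}. It is the case $\kappa=0$ of the following definition.

\begin{description}
\item[Definition.] Let $N\geq2$, let $\kappa\geq0$ and let $\nu$ be a probability measure on $F$. The particles of the system $\X=(X^1,\ldots,X^N)$ follow independent copies of $\cal Z$. When one of them is killed, it immediately undergoes a \textit{rebirth}:
\begin{itemize}
\item[--] with probability $\frac{N-1}{N-1+\kappa}$, it takes the position of another particle, chosen uniformly;
\item[--] with probability $\frac{\kappa}{N-1+\kappa}$, its new position is drawn from $\nu$.
\end{itemize}
We call $\X$ the \textit{Fleming-Viot system} if $\kappa=0$ and the \textit{anchored system} if $\kappa>0$. We denote by $\mu^N_t$ its empirical distribution, by $\tau_1<\tau_2<\cdots$ its rebirth times and by $\tau_\infty$ their limit. The system \textit{explodes} if $\tau_\infty<\infty$.
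\end{description}

\me Villemonais \cite{V} proved that, for a general process $\cal Z$, a Fleming-Viot system which is defined at all times approximates $\Phi_t$ at each fixed $t$, with an error of order $N^{-1/2}$. His bound deteriorates with $t$, and Remarks 2 and 4 of \cite{V} raise the problem on which the simulation of $\alpha$ depends.

\begin{description}
\item[Question.] Assume that the conditioned process is stable and that the particle system does not explode. Is the approximation uniform in time? Can the limits $N\to\infty$ and $t\to\infty$ be exchanged?
\end{description}

\me Positive answers are known for bounded killing rates under stability assumptions \cite{Rousset}, for some Markov chains \cite{FM}, and for diffusions in regular domains \cite{BHM,DMV,JM,CHV}. Recently, Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} obtained a uniform weak error of order $1/N$ for Brownian motion in a smooth bounded domain. Besides stability, these results use some property of the model which keeps the particles away from the places where survival is unlikely. Explosion is a second difficulty. For Brownian motion in a bounded domain, it is excluded if the boundary is regular enough \cite{BBF,V} or if $N=2$ \cite{K}, but Lin and Lu \cite{LL} have constructed, for each $N\geq3$, a bounded domain of $\R^3$ in which it occurs.

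\me In Section~\ref{sec:method}, we show that both difficulties disappear for the anchored system with $\kappa=N^\delta$, however small $\delta>0$ is. This system never explodes. If the semi-group of $\cal Z$ has a spectral gap in a weighted supremum norm, then it approximates $\Phi_t$ uniformly in time at a polynomial speed, which is $N^{-1/2}$ when the weight is bounded. This assumption concerns a single copy of $\cal Z$, and it is the form in which convergence to a quasi-stationary distribution is usually proved. The result thus provides a long time counterpart of the general method of \cite{V}. Rebirth from a fixed distribution is a classical device \cite{FKMP,GK}, and mixing a proposal with a fixed law is familiar in importance sampling \cite{Hes}. A different modification, designed to avoid failures in discrete time, is studied in \cite{OV}.

\me In Section~\ref{sec:counter}, we prove that the answer to the Question is negative for the Fleming-Viot system itself. The process is a Brownian motion, killed either at the boundary of a bounded domain which is smooth except at one point, or at a smooth rate equivalent to $|x|^4$. In both cases $\Phi_t(\mu)$ converges exponentially fast, uniformly in $\mu$, and each particle system with $N\geq3$ is non-explosive and uniformly ergodic. Nevertheless, at equilibrium, all the particles leave every compact set as $N\to\infty$. In particular, the particle representation of the first Dirichlet eigenfunction, proved in \cite{BHM} under an interior ball condition, does not extend to general bounded domains, even when the stationary systems exist. To our knowledge, no such Brownian example was available. A divergence of a discrete time method whose free motion is unstable appears in \cite{CDM}.

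\me The construction uses two auxiliary results, which are proved in Sections~\ref{sec:drift} and~\ref{sec:holes}. Lin and Lu \cite{LL} discovered that a killing rate with profile $\cos s+\sin2s$ gives the Fleming-Viot system a velocity of third order in its amplitude, and they realised this rate by small absorbing balls. These two ideas are theirs, as is the Fourier scheme by which the velocity is computed. Our problem requires a control of all population sizes in the same medium. The new point of Section~\ref{sec:drift} is that the velocities associated with different values of $N$ are linearly independent functions of the frequency. This allows us to build a trap for the $N$-particle system which repels all the smaller ones.

\section{Uniform in time approximation of a conditioned Markov process}
\label{sec:method}

Let $\cal Z$ be a c\`adl\`ag strong Markov process on $F\cup\{\d\}$, absorbed at $\d$. We assume that $\P_x(\tau_\d=t)=0$ for all $x\in F$ and $t\in[0,\infty)$, so that two particles are never killed together. Functions on $F$ are extended by $0$ at $\d$, and $P_tf(x)=\E_xf({\cal Z}_t)$. We fix $\nu$ and $\delta\in(0,1/2]$, and we consider the anchored system with
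$$\kappa=N^\delta,$$
started from a deterministic configuration.

\begin{hypothesis}
\label{hyp:gap}
There exist finite measurable functions $\psi\geq1$ and $\eta\geq0$, a probability measure $\alpha$ on $F$ and constants $\lambda\geq0$, $\gamma>0$, $C_0>0$ such that
\begin{enumerate}
\item $P_t\eta=e^{-\lambda t}\eta$, $\alpha(\psi)<\infty$ and, for all $t\geq0$ and all measurable $f$ with $|f|\leq\psi$,
\begin{equation}
\label{eq:gap}
\left|e^{\lambda t}P_tf-\alpha(f)\eta\right|\leq C_0e^{-\gamma t}\psi;
\end{equation}
\item $\nu(\psi)<\infty$ and $\nu(\eta)>0$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}
\label{thm:method}
The anchored system does not explode and, for all $t\geq0$ and all measurable $f$ with $|f|\leq1$,
\begin{equation}
\label{eq:finite}
\E\left|\mu^N_t(f)-\Phi_t(\mu_0^N)(f)\right|\leq\frac{6}{\sqrt N\,\mu^N_0(P_t\1)},
\end{equation}
provided that the denominator is positive. Assume in addition Hypothesis~\ref{hyp:gap}. Set $\beta=\frac12$ if $\psi$ is bounded and $\beta=\frac{\delta\gamma}{16(\lambda+\gamma)}$ otherwise. Then, for every $r>0$, there exists $C$ such that, for all $N\geq2$ and $|f|\leq1$,
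\begin{equation}
\label{eq:uniform}
\sup_{t\geq0}\ \E\left|\mu^N_t(f)-\Phi_t(\mu_0^N)(f)\right|\leq CN^{-\beta}
\quad\text{whenever }\mu_0^N(\psi)\leq r\mu^N_0(\eta).
\end{equation}
Moreover, for every initial configuration,
\begin{equation}
\label{eq:limsup}
\limsup_{t\to\infty}\ \E\left|\mu^N_t(f)-\alpha(f)\right|\leq CN^{-\beta}.
\end{equation}
\end{theorem}

\me\textit{Remark 1.} When $\eta>0$, any Dirac mass is an admissible choice for $\nu$. The first point of Hypothesis~\ref{hyp:gap} holds with $\psi=1$ for Brownian motion in any bounded connected open set, because its semi-group has a bounded kernel and a simple, isolated top eigenvalue. We refer to \cite{CV16,LRR} for other situations with a bounded weight, including the Langevin process, and to \cite{CV23,BCGM} for criteria with unbounded weights.

\smallskip\noindent\textit{Remark 2.} The proof also bounds the cost of the method. By \eqref{eq:tailA} below, the expected number of rebirths per unit of time is $O(N\log N)$ under Hypothesis~\ref{hyp:gap}, uniformly in the initial configuration.

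\begin{proof}[Proof of Theorem~\ref{thm:method}]
Let $A_t$ be the number of rebirths up to time $t$, and set
$$S_t=N\mu^N_t,\qquad\rho=\frac{N+\kappa}{N+\kappa-1},\qquad a_t=\rho^{-A_t}.$$
In Step~1, we adapt the martingale decomposition of \cite{V} (see also \cite{CDGR}) to the measure $a_tS_t$. It shows that the anchor acts as a reserve of $\kappa$ particles, which is released as the rebirths accumulate. In Steps~2 and~3, we deduce that the system recovers from any configuration. Steps~4 and~5 conclude the proof.

\bi\textit{Step 1: non-explosion and martingale estimates.}\\
Choose $t_0>0$ with $\P_\nu(\tau_\d>t_0)>0$. Given the past, each rebirth produces with a fixed positive probability a particle which lives longer than $t_0$. On $\{\tau_\infty<\infty\}$, infinitely many such particles would be born after $\tau_\infty-t_0$, and more than $N$ of them would be alive together. Hence $\tau_\infty=\infty$ almost surely.

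Fix $T\geq0$ and a bounded function $f$. Put $f_t=P_{T-t}f$ and $f^\nu=\sup_{t\leq T}\nu(P_t|f|)$. Let $\Sigma_n=S_{\tau_n\wedge T}(f_{\tau_n\wedge T})$, with $\tau_0=0$. Let $\Sigma^-_n$ be the same sum, without the reborn particle if $\tau_n\leq T$. By the Markov property, $\Sigma_n^--\Sigma_{n-1}$ is centred given the past at time $\tau_{n-1}\wedge T$. On $\{\tau_n\leq T\}$, let $z_n$ be the $n$th rebirth position. Then
$$\xi_n=f_{\tau_n}(z_n)-(\rho-1)\left(\Sigma_n^-+\kappa\nu(f_{\tau_n})\right)$$
is centred given everything that precedes the choice of $z_n$. Summing over $n$, we obtain
\begin{equation}
\label{eq:decomp}
a_TS_T(f)=S_0(P_Tf)+\kappa\sum_{n=1}^{A_T}(\rho^{1-n}-\rho^{-n})\,\nu(f_{\tau_n})+M(f),
\end{equation}
where $M(f)=\sum_{n\geq1}\rho^{1-n}(\Sigma^-_n-\Sigma_{n-1})+\sum_{n\leq A_T}\rho^{-n}\xi_n$ is the limit of a bounded martingale. The weights in the middle sum add up to $1-a_T$. For $f\geq0$, this identity and its version stopped at $\tau_k$ give
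\begin{equation}
\label{eq:first}
\E\,a_TS_T(f)\leq S_0(P_Tf)+\kappa f^\nu,\qquad
\rho^{-k}\E\left[(S_{\tau_k}+\kappa\nu)(f_{\tau_k});\tau_k\leq T\right]\leq S_0(P_Tf)+\kappa f^\nu.
\end{equation}
These bounds extend to unbounded $f\geq0$ by monotone convergence.

We now estimate the variance. Call \textit{individual} a particle between a birth and the next killing. The increment $\Sigma_n^--\Sigma_{n-1}$ is a sum over $N$ individuals. Its terms are conditionally uncorrelated, because a product of two independent martingales is a martingale. The terms due to an individual born at time $\tau_k$ at $z$ are the successive increments of a martingale closed by the value of $f$ at its position at time $T$, and their weights are at most $\rho^{-k}$. Their total contribution to the variance is therefore at most $\rho^{-2k}(P_{T-\tau_k}(f^2)(z)-f_{\tau_k}(z)^2)$. Adding the variance of $\rho^{-k}\xi_k$, we get
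$$\E M(f)^2\leq S_0(P_T(f^2))+\sum_{k\geq1}\rho^{-2k}\,\E\left[P_{T-\tau_k}(f^2)(z_k);\tau_k\leq T\right].$$
The conditional law of $z_k$ is the conditional mean of $(S_{\tau_k}+\kappa\nu)/(N+\kappa)$. Using \eqref{eq:first} for $f^2$ and $\sum_{k\geq1}\rho^{-k}=N+\kappa-1$, we deduce that
\begin{equation}
\label{eq:var}
\E M(f)^2\leq2S_0(P_T(f^2))+\kappa(f^2)^\nu.
\end{equation}
Since $\kappa\leq\sqrt N$, it follows that
\begin{equation}
\label{eq:L2}
\left\|a_TS_T(f)-S_0(P_Tf)\right\|_{L^2}\leq3\sqrt N\|f\|_\infty.
\end{equation}
As $a_TS_T(f)=\mu^N_T(f)\,a_TS_T(\1)$, applying \eqref{eq:L2} to $f$ and to $\1$ proves \eqref{eq:finite}.

\bi\textit{Step 2: a lower bound valid for every configuration.}\\
From now on, Hypothesis~\ref{hyp:gap} holds. We may assume that $N$ is large. The constants $c,C>0$ depend neither on $N$ nor on the configuration. Fix $T>0$ with $C_0e^{-\gamma T}\leq1/16$, and $\eps>0$ such that
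$$\eps\leq\frac1{2r},\qquad\eps\alpha(\psi)\leq\frac1{16},\qquad
\eps\left(\alpha(\psi)\nu(\eta)+C_0\nu(\psi)\right)\leq c_0:=\frac{\nu(\eta)}2.$$
Let $g=(\eta-\eps\psi)_+$. Applying \eqref{eq:gap} to $\1$ gives $\eta\leq e^{\lambda t}+C_0e^{-\gamma t}\psi$ for all $t$, so that $g$ is bounded. Applying it to $\psi$ and using $g\geq\eta-\eps\psi$, we find
\begin{equation}
\label{eq:g}
e^{\lambda T}P_Tg\geq\frac g2,\qquad e^{\lambda T}P_T\psi\leq\alpha(\psi)g+\frac\psi8,\qquad
e^{\lambda t}\nu(P_tg)\geq c_0\quad\forall t\geq0.
\end{equation}
Define
$$Y_t=S_t(g)+c_0\kappa,\qquad R_t=S_t(\psi)/Y_t,\qquad\theta=e^{-\lambda T}/4.$$
We have $c_0\kappa\leq Y_t\leq CN$. The condition in \eqref{eq:uniform} implies $R_0\leq2r$, and hence $Y_0\geq N/(2r)$.

Let $y=S_0(P_Tg)+c_0\kappa e^{-\lambda T}$. By \eqref{eq:decomp} and \eqref{eq:g}, we have $a_TY_T\geq y+M(g)$ and $y\geq2\theta Y_0$. By \eqref{eq:var}, $\E M(g)^2\leq Cy$. Chebyshev's inequality yields
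\begin{equation}
\label{eq:lower}
\P(a_TY_T<\theta Y_0)\leq C/Y_0\leq C/\kappa.
\end{equation}

\bi\textit{Step 3: a moment of $R$ is bounded uniformly in time.}\\
Let $n_0$ be the first integer with $\rho^{n_0}>N$, so that $\rho^{n_0}\leq2N$. If $A_T\geq n_0$, then $a_TY_T\leq C<\theta Y_0$. Thus \eqref{eq:lower} and the Markov property at the rebirth times imply
\begin{equation}
\label{eq:tailA}
\P(A_T\geq kn_0)\leq(C/\kappa)^k,\quad\forall k\geq1.
\end{equation}
Set $b=\delta/8$. Splitting the event in \eqref{eq:lower} according to $\lfloor A_T/n_0\rfloor$, we obtain
$$\E\left(\frac{\theta Y_0}{a_TY_T}\right)^{2b}\leq1+\sum_{k\geq0}\left(CN(2N)^{k+1}\right)^{2b}\left(CN^{-\delta}\right)^{k\vee1}=1+o(1)$$
as $N\to\infty$. On the other hand, \eqref{eq:first} and \eqref{eq:g} give $\E\,a_TS_T(\psi)\leq\theta Y_0(R_0/2+C)$. By the Cauchy--Schwarz and Jensen inequalities,
$$\E R_T^b\leq(1+o(1))(R_0/2+C)^b\leq2^{-b/2}R_0^b+C.$$
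Iterating, we conclude that
\begin{equation}
\label{eq:moment}
\E R_{kT}^b\leq2^{-kb/2}R_0^b+C,\quad\forall k\geq0.
\end{equation}

\bi\textit{Step 4: conclusion for a general weight.}\\
If $\mu$ is a probability measure with $C_0e^{-\gamma t}\mu(\psi)\leq\mu(\eta)/2<\infty$, then \eqref{eq:gap} implies
\begin{equation}
\label{eq:stab}
\mu(P_t\1)\geq\tfrac12e^{-\lambda t}\mu(\eta),\qquad
|\Phi_t(\mu)(f)-\alpha(f)|\leq4C_0e^{-\gamma t}\frac{\mu(\psi)}{\mu(\eta)}.
\end{equation}
Let $L=\frac{\log N}{2(\lambda+\gamma)}$ and $e_N=e^{-\gamma L}=e^{\lambda L}N^{-1/2}$. Suppose that $R_0e_N$ is smaller than a sufficiently small constant. Then $Y_0\geq N/R_0\geq2c_0\kappa$, so that $S_0(\eta)\geq S_0(g)\geq Y_0/2$ and $1\leq\mu_0^N(\psi)\leq2R_0\mu_0^N(\eta)$. By \eqref{eq:finite} and \eqref{eq:stab}, we get $\E|\mu^N_t(f)-\alpha(f)|\leq CR_0e_N$ for $t\in[L,L+T]$. This error never exceeds $2$, so it is at most $C(R_0e_N)^b$ for every configuration.

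For $t\geq L$, we apply this bound from the time $kT\in(t-L-T,t-L]$. With \eqref{eq:moment}, it gives
$$\E|\mu^N_t(f)-\alpha(f)|\leq Ce_N^b\left(1+2^{-kb/2}R_0^b\right).$$
This proves \eqref{eq:limsup} and, together with \eqref{eq:stab}, it proves \eqref{eq:uniform} for $t\geq L$. For $t\leq L$, we use \eqref{eq:finite} and $\mu_0^N(P_t\1)\geq\mu_0^N(P_L\1)\geq ce^{-\lambda L}$.

\bi\textit{Step 5: conclusion for a bounded weight.}\\
Changing $C_0$, we may take $\psi=1$ from the start. By \eqref{eq:L2} and \eqref{eq:g}, we have $a_TN\leq e^{-\lambda T}(Y_0+N/7)$ with probability at least $1-C/N$. Let $c_1=\frac1{50}\wedge\frac1{2r}$. Using \eqref{eq:lower}, we see that, with probability at least $1-C/Y_0$,
$$Y_T\geq\frac{NY_0}{4(Y_0+N/7)}\geq\frac32\left(Y_0\wedge c_1N\right).$$
Therefore $G_t=Y_t^{-1/2}\1_{Y_t<c_1N}$ satisfies $\E G_T\leq\frac9{10}G_0+CN^{-1}\kappa^{-1/2}$, and
\begin{equation}
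\label{eq:bad}
\P(Y_{kT}<c_1N)\leq\sqrt N\left(\tfrac9{10}\right)^kG_0+CN^{-(1+\delta)/2}.
\end{equation}
Note that $G_0=0$ under the condition in \eqref{eq:uniform}.

We finish with the usual telescoping sum \cite{DMG}. Fix $t$, put $t_k=kT\wedge t$ and
$$\Delta_k=\Phi_{t-t_k}(\mu^N_{t_k})(f)-\Phi_{t-t_{k-1}}(\mu^N_{t_{k-1}})(f),$$
with the convention $\Phi_l(\mu)=\alpha$ if $\mu(P_l\1)=0$. Let $l=t-t_k$, $h_1=e^{\lambda l}P_l(f-\alpha(f))$ and $h_2=e^{\lambda l}P_l\1$. Then $|h_1|\leq Ce^{-\gamma l}$ and $\eta/\|\eta\|_\infty\leq h_2\leq C$. Moreover
$$\Delta_k=\frac{u_1}{u_2}-\frac{v_1}{v_2},\quad\text{where }u_i=\frac{a_{t_k}}{a_{t_{k-1}}}S_{t_k}(h_i)\text{ and }v_i=S_{t_{k-1}}(P_{t_k-t_{k-1}}h_i).$$
Condition on a configuration with $Y_{t_{k-1}}\geq c_1N$. Then $v_2\geq cN$ and $|v_1|\leq CNe^{-\gamma l}$. By \eqref{eq:L2}, the $L^2$ norms of $u_1-v_1$ and $u_2-v_2$ are at most $C\sqrt Ne^{-\gamma l}$ and $C\sqrt N$. Distinguishing whether $u_2\geq v_2/2$ or not, we find that the conditional expectation of $|\Delta_k|$ is at most $Ce^{-\gamma l}N^{-1/2}+C/N$.

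Let $k_0$ be the largest integer $k\geq0$ with $t-kT\geq\gamma^{-1}\log N$, or $0$ if there is none. Only $O(\log N)$ terms $\Delta_k$ with $k>k_0$ are non-zero. If $G_0=0$, or if $t$ is large enough, \eqref{eq:bad} thus gives
$$\E\left|\mu^N_t(f)-\Phi_{t-k_0T}(\mu^N_{k_0T})(f)\right|\leq CN^{-1/2}.$$
If $k_0=0$, this is the desired bound. Otherwise, \eqref{eq:stab} and \eqref{eq:bad} allow us to replace the second term by $\alpha(f)$. Under the condition in \eqref{eq:uniform}, the latter is within $C/N$ of $\Phi_t(\mu^N_0)(f)$. This proves \eqref{eq:uniform} and \eqref{eq:limsup} with $\beta=1/2$.
\end{proof}

\section{Failure of the Fleming-Viot approximation for Brownian motion}
\label{sec:counter}

In the rest of the paper $\kappa=0$, and $\cal Z$ is a standard Brownian motion $B$ in $\R^d$, killed in one of two ways.
\begin{description}
\item[Hard case.] Here $d\geq2$ and $B$ is killed when it leaves a domain $F=D$. This domain is the open unit ball, from which we remove the origin and a sequence of disjoint closed balls accumulating only at the origin.
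\item[Soft case.] Here $d\geq1$, $F=\R^d$ and $B$ is killed at a rate $V\geq0$ of class $C^\infty$, with $V(x)/|x|^4\to1$ as $|x|\to\infty$.
\end{description}

\begin{theorem}
\label{thm:counter}
In each case and in each of these dimensions, one can choose $D$, respectively $V$, so that the following properties hold.
\begin{enumerate}
\item There exist a probability measure $\alpha$ on $F$ and $C,\gamma>0$ such that $\|\Phi_t(\mu)-\alpha\|_{TV}\leq Ce^{-\gamma t}$ for all $t\geq0$ and all probability measures $\mu$ on $F$.
\item For every $N\geq3$, the Fleming-Viot system does not explode, whatever its initial configuration. It has a stationary distribution $\pi_N$, and $\sup_{x\in F^N}\|\P_x(\X_t\in\cdot)-\pi_N\|_{TV}$ tends to $0$ exponentially fast.
\item For every $N\geq3$,
\begin{align*}
\pi_N\left(|x_i|\leq1/N\text{ for all }i\right)&\geq1-1/N\quad\text{in the hard case},\\
\pi_N\left(|x_i|\geq N\text{ for all }i\right)&\geq1-1/N\quad\text{in the soft case}.
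\end{align*}
\end{enumerate}
\end{theorem}

\me\textit{Remark 3.} Start all the particles from a given point and let $f$ be continuous with compact support in $F$. By Theorem~\ref{thm:counter} and the fixed time convergence proved in \cite{V},
$$\lim_{t\to\infty}\lim_{N\to\infty}\E\,\mu^N_t(f)=\alpha(f),\qquad\lim_{N\to\infty}\lim_{t\to\infty}\E\,\mu^N_t(f)=0.$$
Both examples satisfy Hypothesis~\ref{hyp:gap} with $\psi=1$ (see \eqref{eq:kernel}). Hence \eqref{eq:uniform} and \eqref{eq:limsup} are false for $\kappa=0$.

\smallskip\noindent\textit{Remark 4.} The boundary of $D$ is irregular at the origin, and $V$ oscillates rapidly at infinity. The theorem says that the stability of the conditioned process cannot replace the regularity assumptions of \cite{BHM,CCJS} or the boundedness assumption of \cite{Rousset}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In Subsection~\ref{sub:construction}, we build a medium in which the $N$-particle system is pushed from both sides towards a level $n_{N+1}$ of a depth function. In Subsection~\ref{sub:trap}, we show that the time needed to reach this level has a bound which does not depend on $n_{N+1}$, whereas the time spent there tends to infinity with $n_{N+1}$. This proves points 2 and 3. Point 1 is proved in Subsection~\ref{sub:stability}.

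We use the following case of the criterion of \cite[Section 3]{V}: the Brownian Fleming-Viot system does not explode in an open set with compact smooth boundary. We also recall that the killing times considered here have no atoms.

\subsection{Construction of the medium}
\label{sub:construction}

We define the \textit{depth} $s(x)$ of a point and a function $\Lambda$ by
$$s(x)=\frac1{|x|},\ \ \Lambda(s)=s^4\ \text{ (hard case)},\qquad
s(x)=\frac{|x|^3}3,\ \ \Lambda(s)=(3s)^{4/3}\ \text{ (soft case)}.$$
In both cases $|\nabla s|^2=\Lambda(s)$ and $|\Delta s|\leq C\Lambda(s)/s$. Let $(W_j)_{j\geq3}$ be the trigonometric polynomials of Proposition~\ref{prop:drift} below, which satisfy $\|W_j\|_\infty\leq2^{-j}$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

A sequence of integers $(n_j)_{j\geq3}$ is called \textit{admissible} if $n_{j+1}\geq12n_j$ and $n_j\geq n_j^0$ for all $j$. The thresholds $n^0_j$ depend only on $d$, $\chi$ and the polynomials, and are taken large enough for the estimates below. Given such a sequence, we set $W=W_3$ on $[0,2n_3]$,
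$$W(s)=\left(1-\chi(s/n_{j+1})\right)W_j(s)+\chi(s/n_{j+1})W_{j+1}(s)\quad\text{for }2n_j\leq s\leq n_{j+2}$$
(these formulas agree on their overlaps), and
$$V(x)=\chi(s/4)\,\Lambda(s)\,(1+W(s)),\quad\text{where }s=s(x).$$
In the soft case, this is our killing rate.

\me In the hard case, we replace $V$ by holes. Let $\omega$ be the volume of a ball of radius $1/2$. Let $\Psi$ be the radial $C^1$ function on $\R^d\setminus\{0\}$ which vanishes for $|y|\geq1/2$ and satisfies $\frac12\Delta\Psi=1/\omega$ for $0<|y|<1/2$. It is integrable, radially non-increasing and, since $d\geq2$, infinite at $0$. Let $\cal Q$ be a locally finite tiling by dyadic cubes. For a cube $Q$ with centre $c_Q$, side $h_Q$ and open inscribed ball $B_Q$, we set
$$w(x)=1\wedge\left[V(c_Q)h_Q^2\,\Psi\left(\frac{x-c_Q}{h_Q}\right)\right],\qquad
V_{\cal Q}(x)=\frac{V(c_Q)}\omega\1_{B_Q}(x),\qquad x\in Q.$$
If $V(c_Q)>0$, the \textit{hole} $H_Q=Q\cap\{w=1\}$ is a closed ball of radius $r_Q<h_Q/2$, and we call $B_Q\setminus H_Q$ its \textit{collar}. If $V(c_Q)=0$, then $w=0$ on $Q$ and there is no hole. Outside the holes, $w$ has a locally Lipschitz gradient and $\frac12\Delta w=V_{\cal Q}$ almost everywhere. We let $D$ be the unit ball without the origin and the holes, for a tiling of $\R^d\setminus\{0\}$ chosen in Step~2 below.

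\me For a large integer $u$, we define
$$K_u=\{|s-u|<u^{1/20}\},\qquad U_u=\{|s-u|<u^{1/2}\},\qquad t_u=u^{1/4}/\Lambda(u).$$
In both cases $t_u\geq u^{-4}$ and $\sum_ut_u<\infty$. For $N\geq3$ and $u\geq3n_N$, let ${\cal E}_{N,u}$ be the following event: $\tau_\infty>t_u$, the particles stay in $U_u$ up to time $t_u$, and $\X_{t_u}\in K_v^N$ for an integer $v\in[u/2,2u]$ such that
$$v>u\ \text{ if }u\leq n_{N+1}/2,\qquad v<u\ \text{ if }u\geq3n_{N+1}.$$
Our aim is to obtain, for every admissible sequence and all such $N$ and $u$,
\begin{align}
\P_x({\cal E}_{N,u})&\geq1-u^{-6},&&\forall x\in(K_u\cap F)^N,\label{eq:step}\\
\P_x\left(\tau_\d>2/\Lambda(u)\right)&<1/2,&&\forall x\in F\text{ with }s(x)\in[u,u+1].\label{eq:life}
\end{align}

\bi\textit{Step 1: the estimates for the killing rate $V$.}\\
In this step the particles are softly killed at rate $V$, for either depth function, and they start in $\overline{K_u}$. Let $j\geq N$ be such that $3n_j\leq u<3n_{j+1}$. Constants may depend on $j$, but not on $u$ or on the admissible sequence. We multiply time by $\Lambda(u)$, so that the horizon becomes $u^{1/4}$. As long as the particles are in $U_u$, their depths $y^i$ satisfy
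$$dy^i=\sqrt{\Lambda(y^i)/\Lambda(u)}\,d\beta^i+O(1/u)\,dt$$
between rebirths, with independent Brownian motions $\beta^i$. The killing rate of particle $i$ is $(1+W(y^i))\Lambda(y^i)/\Lambda(u)\in[1/2,2]$.

We give each particle a driving $d$-dimensional Brownian motion and a Poisson clock of rate $2$. Each ring carries a uniform target among the other particles and a uniform mark in $[0,1]$. It triggers a rebirth if the mark is below half the killing rate. With probability $1-o(u^{-6})$, the following holds for the unit time intervals which cover $[0,u^{1/4}]$.
\begin{itemize}
\item[--] In each interval there are at most $\log u$ rings, and each rescaled driving motion oscillates by at most $\log u$.
\item[--] Among any $\lceil\log^2u\rceil$ consecutive intervals, there is one in which clock $1$ is silent and each other clock rings exactly once, with target $1$ and a mark below $1/4$.
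\end{itemize}
On this event, the depth varies by at most $C\log^2u$ per unit of time along every ancestral line, so the particles stay in $U_u$. Moreover, from time $\log^2u+3$ on, they have a common ancestor at most $\log^2u+3$ units of time in the past. Hence $\diam(y)=\max_{i,k}|y^i-y^k|$ remains smaller than $3u^{1/20}$, and it is at most $C\log^4u$ at the final time. The final configuration thus belongs to $K_v^N$, where $v\in[u/2,2u]$ is an integer closest to the final mean depth $m(y)$.

It remains to find the sign of $v-u$. Let $\vartheta=\chi(u/n_{j+1})$. If $u\leq n_{N+1}/2$, then $j=N$ and $\vartheta=0$, and we set $\sigma=1$. If $u\geq3n_{N+1}$, then $j>N$, and we set $\sigma=-1$. Let $G$ and $c$ be given by Proposition~\ref{prop:drift}. We stop the process if a particle leaves $U_u$ or if $\diam(y)$ reaches $3u^{1/20}$. The coefficients of its generator differ by $O(u^{-1/2})$ from those of the generator in that proposition, while $G$ and its first two derivatives are $O(u^{1/10})$. Therefore $(\sigma m+G)(y)$ has drift at least $c/2$.

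The martingale part of this process has jumps $O(u^{1/10})$ and predictable bracket $O(u^{1/4+1/5})$. By Bernstein's inequality for martingales, its final value is below $-cu^{1/4}/4$ with probability at most $\exp(-c'u^{1/20})$. Outside an event of probability $o(u^{-6})$, we thus have
$$\sigma(v-u)\geq cu^{1/4}/4-O(u^{1/10})>0.$$
For $n_j^0$ large, this proves \eqref{eq:step} with the better bound $1-u^{-6}/2$.

Finally, $V\geq\frac34\Lambda(u)$ on $U_u$, and $e^{-3/2}<1/4$. A Brownian motion started at a depth in $[u,u+1]$ leaves $K_u$ before time $2/\Lambda(u)$ with a probability tending to $0$ as $u\to\infty$. This proves \eqref{eq:life} with the better bound $1/3$.

\bi\textit{Step 2: choice of the tiling in the hard case.}\\
Fix $u$. Since the $n_j$ are integers, the admissible sequences produce only finitely many restrictions of $V$ to $\{s<2u\}$ and finitely many events ${\cal E}_{N,u}$. We apply Proposition~\ref{prop:holes} to each of them, with $U=U_u$ and $\Gamma=\overline{K_u}$. It provides $h_u>0$ such that \eqref{eq:step} and \eqref{eq:life} hold in $D$ as soon as the cubes meeting $\overline{U_u}$ have sides at most $h_u$.

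The sets $\overline{U_u}$ form a locally finite family in $\R^d\setminus\{0\}$, so one tiling satisfies all these conditions. We also require that $s$ varies by at most $1/a$ on each cube meeting $\{s\geq4\}$, where $a=12/\omega$. All the collars then lie in $\{s>3\}$. The tiling is now fixed, independently of the admissible sequence. Consequently, in both cases, the medium in $\{s\leq n_{N+1}-1\}$ depends only on $n_3,\ldots,n_N$.

\subsection{Non-explosion, ergodicity and trapping}
\label{sub:trap}

We fix $N\geq3$.

\me\textit{Step 1: gathering the particles.}\\
Arguments of this kind are used in \cite{BB} to produce a common ancestor. For $z\in F$, choose $t(z)$ with $\P_z(\tau_\d>t(z))=1/2$. These medians are bounded by a constant $T_0$ which does not depend on the admissible sequence. Given $x\in F^N$, we label the particles so that $t:=t(x_1)$ is the largest of the $t(x_i)$.

Let $\cal G$ be the event that each particle $i\geq2$ is killed at some time $t_i\leq t$ and is reborn on particle $1$, and that no other killing occurs up to time $t$. The conditions on the times $t_i$ and on the targets are independent of particle $1$, and they have probability at least $(2N-2)^{1-N}$. Given the $t_i$, particle $1$ and its $N-1$ copies all survive with probability
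$$\E_{x_1}\Big[\1_{t<\tau_\d}\prod_{i\geq2}M_{t_i}\Big],\quad\text{where }M_l=P_{t-l}\1({\cal Z}_l).$$
Since $\E_{x_1}[1/M_l\mid t<\tau_\d]\leq2$, Jensen's inequality gives $\E_{x_1}[\log M_l\mid t<\tau_\d]\geq-\log2$. A second application shows that the displayed expectation is at least $2^{-N}$. Hence
\begin{equation}
\label{eq:gather}
\P_x({\cal G})\geq p:=2^{-N}(2N-2)^{1-N}.
\end{equation}
On $\cal G$, the positions at time $t$ are the endpoints of $N$ dependent paths, each of which is, unconditionally, a Brownian motion started from $x_1$.

\bi\textit{Step 2: a minorisation at bounded depth.}\\
Let $M\geq10$, let $O$ be a ball whose closure lies in $F\cap\{s<M\}$, and let $T\geq T_1:=2^d+2$. We claim that, if all the initial depths are at most $M$, then
\begin{equation}
\label{eq:minor}
\P_x(t<\tau_\infty,\ \X_t\in\cdot)\geq c\,\mathrm{Leb}(\cdot\cap O^N),\quad\forall t\in[T_1,T],
\end{equation}
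where $c>0$ depends only on $N,M,O,T$ and on the medium in $\{s\leq3M\}$. In the soft case, it suffices to ask that the particles stay in $\{s<2M\}$ without being killed.

In the hard case, we regard $\{1/2<|x|<1\}$ as an additional collar, and we denote by $D_0$ the complement of all the collars in $D$. Let $\zeta$ be the first time at which a particle is in $D_0$. Before $\zeta$, the particles remain in the collars occupied at time $0$. The system then coincides with a system in a smooth bounded domain and cannot explode. Let $\varrho(x)=|x-c_Q|^2-r_Q^2$ on the collar of $H_Q$, and $\varrho(x)=|x|^{-d}-1$ on the outer collar. Then $0\leq\varrho\leq2^d$, $\frac12\Delta\varrho\geq d$, and $\varrho$ vanishes at the killing points. Thus $\sum_i\varrho(X^i_t)-Ndt$ is a submartingale up to time $\zeta$. It follows that $\E\zeta\leq2^d/d$ and $\P(\zeta\leq2^d)\geq1/2$.

At time $\zeta$, some particle is at a point $z$ of the compact set $D_0\cap\{s\leq M+1\}$. Choose $r_0>0$ such that the $r_0$-neighbourhood of this set lies in $D\cap\{s<2M\}$. Each other particle is killed within one unit of time with probability at least $1/2$, since $\E\tau_\d\leq1/d$. Therefore the following event has a probability bounded below: during one unit of time the distinguished particle stays within $r_0/4$ of $z$, and each other particle is killed, is reborn on it and then moves by less than $r_0/4$. All the particles then lie in a fixed compact subset of the component of $D\cap\{s<3M\}$ which contains $D\cap\{s\leq2M\}$. The Dirichlet heat kernel of this component is positive and continuous, and \eqref{eq:minor} follows.

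\bi\textit{Step 3: reaching the trap.}\\
We first show that, from any configuration, the system visits $\bigcup_{u\geq3n_N}K_u^N$ by time $T_0+T_1$ with probability at least some $p_N>0$. We start with the event $\cal G$.

Suppose that $s(x_1)\geq3n_N$ and let $u=\lfloor s(x_1)\rfloor$. Then $t\leq2/\Lambda(u)$ by \eqref{eq:life}. For $n_N^0$ large, each of the $N$ Brownian paths of Step~1 leaves $K_u$ before time $t$ with probability at most $p/(2N)$. Hence $\X_t\in K_u^N$ with probability at least $p/2$.

Suppose that $s(x_1)<3n_N$. Choose $M_N\geq4n_N$ such that a Brownian motion started at depth at most $3n_N$ reaches depth $M_N$ before time $T_0$ with probability at most $p/(2N)$. In the hard case, this is possible because points are polar. With probability at least $p/2$, all the depths at time $t$ are at most $M_N$. We then apply \eqref{eq:minor} with $T=T_1$ and $O\subset K_{3n_N}$.

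We emphasize that $M_N$ and $p_N$ depend only on $N$ and $n_3,\ldots,n_N$, provided that $n_{N+1}\geq4M_N$, which we assume from now on. Let
$$n=n_{N+1},\qquad I=[n/4,6n]\cap\mathbb N,\qquad{\cal T}=\bigcup_{u\in I}K_u^N.$$
From $K_u^N$ with $u\geq3n_N$ and $u\notin I$, we apply \eqref{eq:step} repeatedly. As long as no step fails, the index moves strictly towards $I$, and it cannot jump over $I$. For $n_3^0$ large, the total duration is at most $\sum_{u\geq3n_3}t_u\leq1$, and the probability of a failure is at most $\sum_{u\geq3n_3}u^{-6}\leq1/2$. With $T_2=T_0+T_1+1$, we have proved that
\begin{equation}
\label{eq:reach}
\P_x(\X\text{ visits }{\cal T}\text{ by time }T_2\text{ and before }\tau_\infty)\geq p_N/2,\quad\forall x\in F^N.
\end{equation}

\bi\textit{Step 4: proof of point 2.}\\
We combine \eqref{eq:reach} with \eqref{eq:minor} for $M=7n$. For $T_3=T_1+T_2$, we obtain $c>0$ and a probability measure $\pi$ such that
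\begin{equation}
\label{eq:doeblin}
\P_x(T_3<\tau_\infty,\ \X_{T_3}\in\cdot)\geq c\pi,\quad\forall x\in F^N.
\end{equation}
The rebirth times are finite. For $l\geq k$, the event $\{\tau_\infty>\tau_k+T_3\}$ has conditional probability at least $c$ given the past at time $\tau_l$. Letting $l\to\infty$, L\'evy's zero-one law shows that it has probability one. This holds for every $k$, so $\tau_\infty=\infty$ almost surely. Now \eqref{eq:doeblin} is Doeblin's condition, and point 2 follows.

\bi\textit{Step 5: proof of point 3.}\\
Start from $\cal T$ and iterate \eqref{eq:step}. A successful step maps $I$ into $I$: the index increases when $u\leq n/2$, decreases when $u\geq3n$, and never changes by a factor larger than $2$. During such a step, all the depths exceed $n/8$. Each step lasts at least $(6n)^{-4}$ and fails with probability at most $(n/4)^{-6}$. The probability of a failure within $n$ units of time is therefore at most $C_1/n$, with an absolute constant $C_1$. Together with \eqref{eq:reach}, this gives, for all $x\in F^N$,
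$$\P_x\Big(\min_is(X^i_n)<n/8\Big)\leq(1-p_N/2)^{\lfloor n/T_2\rfloor}+C_1/n.$$
We now choose the admissible sequence by induction. Given $n_3,\ldots,n_N$, we take $n_{N+1}\geq4M_N\vee8N^3$ so large that the right-hand side is at most $1/N$. Integrating with respect to $\pi_N$ proves point 3.

\subsection{Uniform convergence of the conditioned process}
\label{sub:stability}

In both cases, the semi-group is symmetric and compact on $L^2$, with a positive kernel $p_t$. Let $\varphi>0$ be its ground state, normalised in $L^2$, with $P_t\varphi=e^{-\lambda t}\varphi$. This function is bounded. It suffices to prove that $\varphi$ is integrable and that, for $t$ large,
\begin{equation}
\label{eq:kernel}
\int_F\left|e^{\lambda t}p_t(x,y)-\varphi(x)\varphi(y)\right|dy\leq Ce^{-\gamma t}\varphi(x),\quad\forall x\in F.
\end{equation}
Indeed, integrating with respect to $\mu$ and normalising then gives point 1, with $\alpha$ proportional to $\varphi(y)dy$.

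In the soft case, we use a theorem of Davies and Simon \cite[Section 6]{DS}: if $V$ is continuous and $c|x|^b-C\leq V\leq C|x|^b+C$ for some $b>2$, then the semi-group is intrinsically ultracontractive. This means that $p_t(x,y)$ is comparable to $\varphi(x)\varphi(y)$ for each $t>0$. The integrability of $\varphi$ follows, and \eqref{eq:kernel} follows from the spectral gap in $L^2$. We now treat the hard case.

\me\textit{Step 1: a lower bound for $\varphi$.}\\
For $s\geq1$, we have $\frac12\Delta e^{-as}\geq\frac12(a^2-a)s^4e^{-as}$. On a cube $Q$ with a hole, $V_{\cal Q}\leq2s^4/\omega$ and $\max_Qe^{-as}\leq e^{1-as}$. By the choice of $a$, the bounded function equal to $e^{-as}-w\max_Qe^{-as}$ on each cube $Q$ is subharmonic in $D\cap\{|x|<1/2\}$. It is at most $1$, and it is non-positive on the holes. It is therefore at most the probability of reaching $\{|x|=1/2\}$ before $\tau_\d$. This probability is at most $C\varphi$, because $\varphi$ is superharmonic. Hence $\varphi\geq ce^{-as}$ on $D_0$.

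Comparing with radial harmonic functions, we deduce that $\varphi\geq ce^{-as}(|x-c_Q|-r_Q)/h_Q$ on the collar of $H_Q$, and that $\varphi\geq c(1-|x|)$ on the outer collar. Let $\Omega_k=\{\varphi<2^{-k}\}$. Separating the points of depth larger than $k/(2a)$, we obtain
$$\mathrm{Leb}(\Omega_k)\leq Ck^{-d}+C2^{-k}e^{k/2}\leq C'k^{-d}.$$

\me\textit{Step 2: conclusion.}\\
We use an iteration on sublevel sets, in the spirit of Aikawa \cite{A}. Since the Gaussian density is at most $(2\pi t)^{-d/2}$, there are times $l_k=Ck^{-2}$ such that $\P_x(B_{l_k}\in\Omega_k)\leq1/4$ for all $x$. The probability of reaching $D\setminus\Omega_k$ before $\tau_\d$ is at most $2^k\varphi(x)$. Thus $P_{l_k}\1\leq2^k\varphi+1/4$. Since $P_t\varphi\leq\varphi$, an induction gives
$$P_{l_1+\cdots+l_k}\1\leq\sum_{i=1}^k4^{1-i}2^i\varphi+4^{-k}.$$
With $l=\sum_kl_k<\infty$, we get $P_l\1\leq4\varphi$, and so $p_{l+1}(x,y)\leq C\varphi(x)$. We apply the $L^2$ spectral gap to $p_{l+1}(x,\cdot)$. As $D$ is bounded, this yields \eqref{eq:kernel} and concludes the proof of Theorem~\ref{thm:counter}.
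\end{proof}

\section{Prescribed drifts for several population sizes}
\label{sec:drift}

Let $N\geq3$ and $q=1/(N-1)$. For $y\in\R^N$, let $m(y)$ be the mean of the coordinates, and let $y^{i\leftarrow j}$ be obtained from $y$ by replacing $y_i$ with $y_j$. We set
$$J_if(y)=q\sum_{j\neq i}\left(f(y^{i\leftarrow j})-f(y)\right),\qquad
L_0=\tfrac12\Delta+\sum_iJ_i,\qquad L_W=\sum_iW(y_i)J_i.$$
Then $L_0+L_W$ generates the Fleming-Viot system of Brownian particles on $\R$ killed at rate $1+W$.

\begin{proposition}
\label{prop:drift}
There exist real trigonometric polynomials $(W_j)_{j\geq3}$, with real frequencies and $\|W_j\|_\infty\leq2^{-j}$, having the following property. Let $3\leq N\leq j$, and assume that
$$\text{either }\ j=N,\ \vartheta=0,\ \sigma=1,\qquad\text{or }\ j>N,\ \vartheta\in[0,1],\ \sigma=-1.$$
Then, for $W=(1-\vartheta)W_j+\vartheta W_{j+1}$, there exists a smooth function $G$ on $\R^N$ such that
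$$(L_0+L_W)(\sigma m+G)\geq c,\qquad|G|+|\nabla G|+|\nabla^2G|\leq C(1+\diam^2),$$
where $c,C>0$ depend only on $j$.
\end{proposition}

\me\textit{Remark 5.} The expansion of Steps~1 and~2 is that of Lin and Lu \cite[Section 3]{LL}. In our notation, they prove that $c_N(k)>0$ at the frequency $k=\sqrt{2q}$. We do not use this sign. Instead, we locate in Step~3 a complex pole of $c_N$ which characterises $N$.

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
\textit{Step 1: the Poisson equation for $L_0$.}\\
Fix $k>0$. For $p\in\R^r$ with $r\leq N$, let $[p]$ be the average of $\exp(\mathrm ik\sum_ap_ay_{i_a})$ over distinct indices $i_1,\ldots,i_r$. We call $r$ the \textit{length} and $\sum_ap_a$ the \textit{weight} of this bracket. A star on one entry denotes the derivative with respect to that entry, so that $[0^*]=\mathrm ikm$. The order of the entries is irrelevant, and unstarred zeros may be deleted. Write $L^n$ for $L_W$ with $W(s)=e^{\mathrm ikns}$, and put $z=k^2/(2q)$. Distinguishing whether or not the target of a rebirth is one of the $r$ indices, we find
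\begin{align}
q^{-1}L_0[p]&=-\left(z|p|^2+r(r-1)\right)[p]+2\sum_{a<b}[p^{ab}],\label{eq:L0}\\
L^n[p]&=r\left(1-(r-1)q\right)[n,p]+2q\sum_{a<b}[n,p^{ab}]-\sum_a[p+ne_a].\label{eq:Ln}
\end{align}
Here $p^{ab}$ is obtained by replacing the two entries $p_a,p_b$ with their sum, and the first term of \eqref{eq:Ln} is absent when $r=N$. If $p_a$ is starred, the same formulas hold with the star carried along, and with the additional term $-2zp_a[p]$ in \eqref{eq:L0}.

Thus $L_0$ preserves the weight and is triangular. Its diagonal coefficients are negative, except for $1$ and $m$, which it annihilates. For $f$ in the span $\cal M$ of the brackets with at most one star, $e^{tL_0}f$ therefore converges exponentially fast, within a finite dimensional space, to a combination of $1$ and $m$. We denote by $\langle f\rangle$ the coefficient of $1$. Then $\langle L_0f\rangle=0$, $\langle1\rangle=1$, $\langle m\rangle=0$, and $\langle\cdot\rangle$ vanishes on brackets of non-zero weight.

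Let $\cal P$ be the set of elements of $\cal M$ which are combinations of functions $e^{\mathrm i\xi\cdot y}$ and $(y_i-y_j)e^{\mathrm i\xi\cdot y}$. These functions and their derivatives are $O(1+\diam)$. The space $\cal P$ is stable under $L_0$ and $L_W$, and it contains $L_Wm$ but not $m$. Hence
$${\cal R}f=\int_0^\infty e^{tL_0}(f-\langle f\rangle)\,dt$$
maps $\cal P$ into $\cal P$ and satisfies $L_0{\cal R}f+f=\langle f\rangle$. The same formula defines ${\cal R}=(-L_0)^{-1}$ on the brackets of non-zero weight.

\bi\textit{Step 2: expansion to third order.}\\
Let $W$ be a real trigonometric polynomial without constant term. Set $f_0=m$ and $f_l={\cal R}L_Wf_{l-1}$ for $l=1,2,3$. Clearly $\langle L_Wf_0\rangle=0$. The reflection $y\mapsto-y$ changes the sign of $m$ and exchanges $L^n$ and $L^{-n}$. The contributions of the pairs of frequencies $(n,-n)$ and $(-n,n)$ to $\langle L_Wf_1\rangle$ therefore cancel. We obtain
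\begin{equation}
\label{eq:cubic}
(L_0+L_W)(m+f_1+f_2+f_3)={\cal C}_N(W)+L_Wf_3,\quad\text{where }{\cal C}_N(W)=\langle L_Wf_2\rangle.
\end{equation}
Only triples of frequencies with sum zero contribute to the cubic form ${\cal C}_N$. Let $E_k(s)=2\cos ks+2\sin2ks$ and $c_N(k)={\cal C}_N(E_k)$. For rationally independent $k_l$, it follows that
\begin{equation}
\label{eq:additive}
{\cal C}_N\Big(\sum_lb_lE_{k_l}\Big)=\sum_lb_l^3\,c_N(k_l).
\end{equation}

\bi\textit{Step 3: the functions $c_N$, $N\geq3$, are linearly independent.}\\
For $a\neq0$, formulas \eqref{eq:L0} and \eqref{eq:Ln} give
$${\cal R}L^a[0^*]=\frac{F_a}{q(za^2+2)},\quad\text{where }F_a=[a,0^*]-[a^*]+\frac2a[a],$$
and
\begin{multline*}
L^bF_a=2(1-q)[a,b,0^*]-(1-2q)[a^*,b]-[a,b^*]\\
-[a+b,0^*]+[(a+b)^*]+\frac2a\left([a,b]-[a+b]\right).
\end{multline*}
For $f$ of weight $-n\neq0$, put $\{f\}=q\langle L^n{\cal R}f\rangle$. We omit the square brackets inside $\langle\cdot\rangle$ and $\{\cdot\}$. The triples with sum zero are the permutations of $\pm(1,1,-2)$. Using the reflection once more, we get
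\begin{equation}
\label{eq:cN}
c_N(k)=\frac2{kq^2}\sum_{(a,b)\in\{(1,1),(1,-2),(-2,1)\}}\frac{\{L^bF_a\}}{za^2+2}.
\end{equation}
By \eqref{eq:L0}, all the terms are determined by the recursions
\begin{align*}
\left(z|p|^2+r(r-1)\right)\langle p\rangle&=2\sum_{a<b}\langle p^{ab}\rangle,\\
\left(z|p|^2+r(r-1)\right)\{p\}&=2\sum_{a<b}\{p^{ab}\}+\langle L^n[p]\rangle,
\end{align*}
with the additional unstarred term $-2zp_a\langle p\rangle$, respectively $-2zp_a\{p\}$, on the right when $p_a$ is starred. In particular,
$$\langle a,-a\rangle=\frac1{1+za^2},\qquad\langle a^*,-a\rangle=-\frac{za}{(1+za^2)^2},\qquad\langle a,-a,0^*\rangle=0.$$
Apart from these, with $a=\pm1,\pm2$, the only non-trivial brackets of weight zero which occur are $[1,1,-2]$, its starred versions and $[1,1,-2,0^*]$. The last one has coefficient $3(1-2q)$ and is absent when $N=3$. Hence $kc_N(k)$ is a rational function of $z$. Its denominators are products of
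$$z,\quad z+1,\quad z+2,\quad2z+1,\quad4z+1,\quad5z+2,\quad5z+6,$$
except for one factor $2z+6$, which occurs in $\{1,1,0^*\}$ only.

Let us check that this factor does not cancel. At $z=-3$, the first recursion gives
\begin{gather*}
\langle1,-1\rangle=-\tfrac12,\qquad\langle2,-2\rangle=-\tfrac1{11},\qquad
\langle1^*,-1\rangle=\tfrac34,\qquad\langle2^*,-2\rangle=\tfrac6{121},\\
\langle1,1,-2\rangle=\tfrac2{11},\quad\langle1^*,1,-2\rangle=-\tfrac{12}{121},\quad
\langle1,1,(-2)^*\rangle=\tfrac{213}{484},\quad\langle1,1,-2,0^*\rangle=-\tfrac{39}{484}.
\end{gather*}
The second recursion and \eqref{eq:Ln} then give
\begin{gather*}
\{2\}=\frac1{11},\qquad\{2^*\}=-\frac{23}{242},\qquad\{1,1\}=\frac{6q-17}{44},\qquad\{2,0^*\}=\frac{17-12q}{1210},\\
\{1^*,1\}=\frac{655-270q}{968},\qquad\langle L^{-2}[1,1,0^*]\rangle=\frac{21q-165}{242}.
\end{gather*}
Consequently
$$\lim_{z\to-3}(2z+6)\{1,1,0^*\}=2\{2,0^*\}+4\{1^*,1\}+\langle L^{-2}[1,1,0^*]\rangle=\frac{27(92-47q)}{1210}\neq0.$$
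In the sum in \eqref{eq:cN}, $\{1,1,0^*\}$ has coefficient $2(1-q)/(z+2)$, which is non-zero since $N\geq3$. As a function of $k^2=2qz$, $kc_N(k)$ thus has a pole at $-6/(N-1)$, and all its poles lie in $[-6/(N-1),0]$. In a non-trivial linear relation between the $c_N$, this pole could not cancel for the smallest $N$ involved. This proves the independence.

\bi\textit{Step 4: conclusion.}\\
By Step~3, for each $j\geq3$, the matrix $(c_N(k_l))_{3\leq N,l\leq j}$ is invertible for $(k_3,\ldots,k_j)$ in a non-empty open set. We choose these frequencies successively for $j=3,4,\ldots$, so that all of them together are rationally independent. By \eqref{eq:additive}, we obtain polynomials $\widehat W_j$ such that
$${\cal C}_j(\widehat W_j)=1,\qquad{\cal C}_N(\widehat W_j)=-1\quad\text{for }3\leq N<j.$$
Let $W=b\widehat W_j+b'\widehat W_{j+1}$, with $b,b'\geq0$, and with $b'=0$ if $j=N$. Put $\eps=b+b'$. Then $\sigma{\cal C}_N(W)=b^3+b'^3\geq\eps^3/4$ and $|L_Wf_3|\leq C\eps^4(1+\diam)$.

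The function $H(y)=\sum_{i<l}(y_i-y_l)^2\geq\diam(y)^2$ satisfies $L_0H=N(N-1)-2qH$ and $|L_WH|\leq C\eps H$. We set $G=\sigma(f_1+f_2+f_3)-\eps^4H$. By \eqref{eq:cubic}, there is $\eps_j^*>0$ such that, for $\eps\leq\eps_j^*$ and $3\leq N\leq j$,
$$(L_0+L_W)(\sigma m+G)\geq\frac{\eps^3}4-\eps^4\left(C(1+\diam)+N(N-1)-q\diam^2\right)\geq\frac{\eps^3}8.$$
It remains to take $W_j=\eps_j\widehat W_j$, with $0<\eps_j\leq\min_{l\leq j}\eps_l^*$ so small that $\|W_j\|_\infty\leq2^{-j}$.
\end{proof}

\section{Replacing a killing rate by small holes}
\label{sec:holes}

It is classical that small holes of the right capacity act as a potential \cite{CM}. A version for periodic Fleming-Viot systems in $\R^3$ is proved in \cite{LL}. We need a local statement, in any dimension $d\geq2$, which is uniform in the initial configuration.

Let $U\subset\R^d$ be bounded and open, let $\Gamma\subset U$ be compact, and let $V\geq0$ be continuous on a neighbourhood of $\overline U$. Given a tiling, the holes and the functions $w$ and $V_{\cal Q}$ are defined as in Subsection~\ref{sub:construction}, and $D$ now denotes the complement of the holes. We write $\P^D$ and $\P^V$ for the laws of the Fleming-Viot systems killed on the holes and at rate $V$ respectively. Fix $N\geq2$, $t>0$ and an open set $O\subset(\R^d)^N$. Let $\cal E$ be the event that $t<\tau_\infty$, that the particles and their left limits stay in $U$ up to time $t$, and that $\X_t\in O$.

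\begin{proposition}
\label{prop:holes}
For every $\eps>0$, there exists $h>0$ such that, if the cubes meeting $\overline U$ have sides at most $h$, then
\begin{gather*}
\inf_{x\in(\Gamma\cap D)^N}\P^D_x({\cal E})\geq\inf_{x\in\Gamma^N}\P^V_x({\cal E})-\eps,\\
\sup_{x\in\Gamma\cap D}\P_x\left(B\text{ stays in }U\cap D\text{ up to time }t\right)\leq e^{-t\inf_UV}+\eps.
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
The statement only involves the medium near $\overline U$. We may thus assume that $V$ is continuous with compact support in $\R^d$, and consider a sequence of tilings of $\R^d$ with sides at most $h_n\to0$, together with arbitrary starting points in $\Gamma$ outside the holes. Each tiling has finitely many holes, so there is no explosion. Let $w_n$ and $V_n$ be the associated functions, and let $\zeta_n$ be the hitting time of the holes by $B$. The functions $V_n$ are uniformly bounded and, by It\^o's formula,
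\begin{equation}
\label{eq:wmart}
w_n(B_{l\wedge\zeta_n})-\int_0^{l\wedge\zeta_n}V_n(B_s)\,ds,\quad l\geq0,
\end{equation}
is a martingale. We have $\int w_n\leq Ch_n^2$. Setting $\eps_n=h_n^{2/d}$, we get
\begin{equation}
\label{eq:wsmall}
\sup_x\sup_{l\geq\eps_n}\E_xw_n(B_l)\leq Ch_n,\qquad
\sup_{l\geq0}\E_x\left[w_n(B_l);l<\zeta_n\right]\leq w_n(x)+C\eps_n,
\end{equation}
where \eqref{eq:wmart} is used for $l\leq\eps_n$. A sequence of possibly random positions $x_n$ is called \textit{clean} if $w_n(x_n)\to0$ in probability. Steps~1 and~2 treat clean starting points, and Step~3 reduces the general case to this one.

\bi\textit{Step 1: one particle.}\\
The functions $V_n-V$ tend weakly to $0$ and have uniformly bounded supports. Hence $\sup_x|\E_x(V_n-V)(B_s)|\to0$ for each $s>0$. Expanding the square, we see that $\int_0^l(V_n-V)(B_s)ds\to0$ in $L^2$. These integrals are uniformly Lipschitz in $l$, so the convergence is also locally uniform in $l$.

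Let $x_n\to x$ be clean, and let $(B,\zeta)$ be a limit in law of $(B,\zeta_n)$, with $\zeta\in[0,\infty]$. In the right-continuous filtration generated by $(B_{\cdot\wedge l},\zeta\wedge l)$, the process $B$ is a Brownian motion. By \eqref{eq:wmart} and \eqref{eq:wsmall}, $\1_{\zeta\leq l}-\int_0^{l\wedge\zeta}V(B_s)ds$ is a centred martingale. Thus $\1_{l<\zeta}\exp(\int_0^lV(B_s)ds)$ is a martingale of finite variation starting from $1$. It is orthogonal to all stochastic integrals with respect to $B$, whence
$$\P(\zeta>l\mid B)=\exp\Big(-\int_0^lV(B_s)\,ds\Big).$$
The limit is therefore Brownian motion killed at rate $V$. From arbitrary starting points, $B_{\eps_n}$ is clean by \eqref{eq:wsmall}. This proves the second assertion of the proposition.

\bi\textit{Step 2: $N$ particles with clean initial positions.}\\
Assume that the initial positions are clean and converge in law. By Step~1, the $N$ independent paths and their killing times converge jointly, and the finite limiting times are distinct. The killing time of a particle is independent of the other paths, given the initial positions. Hence, by the second bound in \eqref{eq:wsmall}, the survivors of the first killing are clean, and so is the configuration after the first rebirth. We can therefore iterate the argument.

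The system killed at rate $V$ has finitely many rebirths in bounded time. It follows that the systems with holes converge to it in law, in the Skorokhod topology.

\bi\textit{Step 3: arbitrary initial positions.}\\
We first wait until some particle is outside all the collars. Until then, the particles remain in the collars occupied initially. The submartingale $\sum_i\varrho(X^i_l)-Ndl$ of Subsection~\ref{sub:trap} shows that the mean waiting time is at most $h_n^2$. We \textit{mark} this particle, at which $w_n=0$. We then divide time into rounds. Each round ends at the next killing or after a time $\eps_n$, whichever comes first. A reborn particle is marked if its parent is.

By \eqref{eq:wmart}, the expected sum of $w_n$ over the marked particles increases by at most $CN\eps_n$ during a round, and a rebirth at most doubles this sum. The sum is at least $1$ when a marked particle is killed. Therefore, during any fixed number of rounds, the marked particles remain clean and, with probability tending to one, none of them is killed.

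Each killing of an unmarked particle adds a marked one with probability at least $1/(N-1)$. A round without a killing leaves all the particles clean, by the first bound in \eqref{eq:wsmall}. We stop after the first round which contains no killing or after which all the particles are marked. The number of rounds is tight. Hence the stopping time tends to $0$ in probability, the particles stay within $o(1)$ of $\Gamma$ up to this time, and their final positions are clean.

Along a subsequence, these positions converge in law to a $\Gamma^N$-valued variable, and Step~2 applies from the stopping time on. The limiting process is almost surely continuous at $t$, and $U$ and $O$ are open. The Portmanteau theorem gives $\liminf_n\P^{D_n}_{x_n}({\cal E})\geq\inf_{x\in\Gamma^N}\P_x^V({\cal E})$, which proves the first assertion.
\end{proof}

\end{document}
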